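# SHARP CONTROL OF THE FALSE DISCOVERY PROPORTION UNDER ARBITRARY DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Suppose that $s$ null hypotheses are tested simultaneously, and that the false discovery proportion must satisfy $P\{FDP>\gamma\}\le\alpha$ whatever the dependence among the $p$-values. Lehmann and Romano achieved this by dividing certain stepdown constants by a harmonic sum. Romano and Shaikh found a smaller divisor, whose optimality was left open. We give a necessary and sufficient condition for a stepdown procedure to control the FDP, for all $s$, $\gamma$, $\alpha$ and all critical constants. It determines the best divisor, which equals $\kappa(\log s-\log\log s)+O(1)$ with $\kappa=\gamma/\log\{1/(1-\gamma)\}<1$. Both earlier divisors are asymptotic to $\log s$. No procedure of any kind can improve this expansion. We then give explicit constants that are everywhere at least those of Romano and Shaikh, and are larger by a factor of order $\log s$ at steps of order $s$. Finally, we describe procedures in closed form that no symmetric procedure can improve.

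**1. Introduction.** Let $\hat p_1,\ldots,\hat p_s$ be $p$-values for null hypotheses $H_1,\ldots,H_s$, and let $I$ be the set of indices of the true hypotheses. Our only assumption is that

$$P\{\hat p_i\le u\}\le u\qquad\text{for all } u\in[0,1] \text{ and } i\in I. \tag{1}$$

A procedure uses the $p$-values, and possibly an independent randomization, to select hypotheses for rejection. Its *false discovery proportion* (FDP) is the fraction of true hypotheses among those rejected, with $0/0=0$. Fix $\gamma,\alpha\in(0,1)$. We call a procedure *valid* if

$$P\{FDP>\gamma\}\le\alpha \tag{2}$$

for every $I$ and every joint distribution satisfying (1).

Write $\hat p_{(1)}\le\cdots\le\hat p_{(s)}$ for the ordered $p$-values. The *stepdown* procedure with constants $0=c_0\le c_1\le\cdots\le c_s\le1$ rejects the hypotheses with the $r$ smallest $p$-values, where $r\ge0$ is the largest integer such that

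$$\hat p_{(i)}\le c_i\qquad\text{for all } 1\le i\le r. \tag{3}$$

We say that $c$ is valid if this procedure is. Lehmann and Romano [10] introduced the constants

$$\alpha_i=\alpha\delta_i,\qquad \delta_i=\frac{\lfloor\gamma i\rfloor+1}{s+\lfloor\gamma i\rfloor+1-i}. \tag{4}$$

Their Theorem 3.3 states that the constants $\alpha_i/C$ are valid, where $C=\sum_{j=1}^{\lfloor\gamma s\rfloor+1}1/j$. For the probability of $k$ or more false rejections, the $k$-FWER, they also proved an optimality theorem ([10], Theorem 2.3). They gave no such theorem for the FDP.

Several authors have returned to the problem. Romano and Shaikh [11] replaced $C$ by a divisor $D=D(\gamma,s)\le C$ and extended their bound to arbitrary constants; see [7] for a recent account. Guo, He and Sarkar [5] generalized the bound, and improved it when pairwise null distributions are known. Döhler [1] used linear programming to enlarge the constants as far as the sufficient condition of [11] permits. For stepup procedures the best divisor is known [12]. For stepdown procedures, Döhler ([1], Section 5.5) points out that $D$ had not been proved optimal, and that it was unclear whether violating the sufficient condition entails violating (2). Related worst-case problems were studied by Gordon [4] for the $k$-FWER and by Guo and Rao [6] for the false discovery rate.

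In Section 2 we find the exact worst case for every stepdown procedure, and deduce an FDP counterpart of Theorem 2.3 of [10]. In Section 3 we show that the smallest valid divisor for (4) is

$$D^*=\kappa(\log s-\log\log s)+O(1),\qquad \kappa=\frac{\gamma}{\log\{1/(1-\gamma)\}}. \tag{5}$$

Thus $D$ is not optimal, even asymptotically. We also determine, up to a constant factor, how much more can be gained at each step by giving up a common divisor. Section 4 goes beyond stepdown procedures.

We need some notation. For an integer $a\ge0$, put

$$m(a)=\Big\lfloor\frac a{1-\gamma}\Big\rfloor+1,\qquad k(a)=m(a)-a,\qquad B_a=\{a+1,\ldots,m(a)\}. \tag{6}$$

We call $B_a$ a *block*. Its length $k(a)$ is nondecreasing in $a$ and satisfies $k(a)>\gamma m(a)$. Let $\bar f=\lceil(1-\gamma)s\rceil-1$. The conditions $f\le\bar f$, $m(f)\le s$ and $s-f>\gamma s$ are equivalent.

Call a procedure *ordered* if, whenever it rejects a hypothesis, it also rejects all those with strictly smaller $p$-values. Single-step, stepdown and stepup procedures are ordered. For brevity, a $p$-value is called true or false according to its hypothesis. The ordered true $p$-values are $\hat q_{(1)}\le\hat q_{(2)}\le\cdots$.

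LEMMA 1.1. *Suppose an ordered procedure rejects $R$ hypotheses, of which $A$ are false hypotheses.*

(i) *$FDP>\gamma$ if and only if $R\ge m(A)$. In that case $A\le\bar f$, and $\hat q_{(j)}\le\hat p_{(A+j)}$ for $j=1,\ldots,k(A)$.*

(ii) *Suppose that at most $\bar f$ hypotheses are false, that exactly $a$ false $p$-values are below $1$, and that all true $p$-values are below $1$. If $R\ge m(a)$, then $FDP>\gamma$.*

PROOF. The inequality $FDP>\gamma$ means $A<(1-\gamma)R$, that is, $R\ge m(A)$. It implies $m(A)\le s$. At least $j$ of the $A+j$ smallest rejected $p$-values are true, and (i) follows. In (ii), if no $p$-value equal to 1 is rejected, then $A\le a$ and (i) applies. Otherwise every true hypothesis is rejected, so $FDP\ge|I|/s>\gamma$. □

**2. Control of the FDP by stepdown procedures.** Let $N_a(i)$ be the number of elements of $B_a$ that do not exceed $i$. For $0\le f\le\bar f$, define

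$$V_f(c)=\max\Big\{\sum_{a=0}^f\theta_a:\ \theta_a\ge0,\ \ \sum_{a=0}^f\theta_aN_a(i)\le c_i\ \text{ for } i=1,\ldots,s\Big\}. \tag{7}$$

This is a linear program in at most $s$ variables. Its value is nondecreasing and positively homogeneous in $c$.

THEOREM 2.1. *Consider the stepdown procedure with constants $c$.*

(i) *If $n\ge1$ hypotheses are true and $f=\min(s-n,\bar f)$, then $P\{FDP>\gamma\}\le nV_f(c)$.*

(ii) *Let $0\le f\le\bar f$ and $n=s-f$. There is a joint distribution, with $n$ true $p$-values each uniform on $(0,1)$, under which*
$$P\{FDP>\gamma\}\ge\min\{1,nV_f(c)\}$$
*for every ordered procedure that always makes at least as many rejections as the stepdown procedure.*

(iii) *The stepdown procedure is valid if and only if*

$$(s-f)V_f(c)\le\alpha\qquad\text{for } f=0,\ldots,\bar f. \tag{8}$$

*If* (8) *fails, no valid ordered procedure always makes at least as many rejections.*

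PROOF. (i) Put $\theta_a=P\{FDP>\gamma,\ A=a\}/n$, which vanishes for $a>f$. On this event, Lemma 1.1(i) and (3) give $\hat q_{(j)}\le c_{a+j}$ for all $j\le k(a)$. Hence at least $N_a(i)$ true $p$-values are at most $c_i$. By (1), the expected number of such $p$-values is at most $nc_i$. Thus $\theta$ is feasible in (7), which proves (i).

(ii) Take an optimal $\theta$ in (7), scaled down if necessary so that $n\sum_a\theta_a=\min\{1,nV_f(c)\}$. Define $Z_1,\ldots,Z_s$ as follows. With probability $n\theta_a$, give the value 0 to $a$ randomly chosen false hypotheses. Then assign the values $c_{a+1},\ldots,c_{m(a)}$ at random to distinct true hypotheses, and give the value 1 to all the others. This is possible because $k(a)\le k(f)\le n$. With the remaining probability, let all the $Z_j$ equal 1.

Let $G$ be the distribution function of $Z_j$ for $j\in I$. If $0\le u<1$ and $i\ge0$ is the largest index with $c_i\le u$, then

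$$G(u)=\sum_a\theta_aN_a(i)\le c_i\le u.$$

For $j\notin I$ set $\hat p_j=Z_j$. For $j\in I$ set

$$\hat p_j=G(Z_j-)+\xi_j\{G(Z_j)-G(Z_j-)\},$$

where the $\xi_j$ are uniform and independent of $Z$. By the randomized probability integral transform, this $\hat p_j$ is uniform. Also $\hat p_j\le G(Z_j)\le Z_j$. When $a$ is selected we therefore have $\hat p_{(i)}\le c_i$ for all $i\le m(a)$, so at least $m(a)$ rejections are made. Lemma 1.1(ii) now gives $FDP>\gamma$ almost surely on that event.

Part (iii) follows from (i) and (ii), since $n\le s-f$ in (i). □

The counting argument in (i) is the one used in Lemma 3.1 of [10] to extend an inequality of Hommel [9], and the decomposition according to $A$ appears in [5]. Those bounds use only the last of the inequalities $\hat q_{(j)}\le c_{a+j}$. Retaining the whole block makes the bound exact.

We next put the bound in a more explicit form. For $0\le f\le\infty$, call a sequence $w_1\ge w_2\ge\cdots\ge0$ an *$f$-cover* if

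$$\sum_{i\in B_a}w_i\ge1\qquad\text{for all integers } 0\le a\le f. \tag{9}$$

THEOREM 2.2. (i) *For $f\le\bar f$,*

$$V_f(c)=\min\Big\{\sum_{i=1}^{m(f)}w_i(c_i-c_{i-1}):\ w\text{ is an $f$-cover}\Big\}. \tag{10}$$

(ii) *For $0\le f\le\infty$, the recursion*

$$w_i=\max_{a\le f:\ i\in B_a}\ \frac{\big(1-\sum_{j=a+1}^{i-1}w_j\big)^+}{m(a)-i+1},\qquad\max\emptyset=0, \tag{11}$$

*defines an $f$-cover. Its partial sums are no larger than those of any other $f$-cover, and*

$$w_i\le h_i:=\frac1{\lfloor\gamma i\rfloor+1}. \tag{12}$$

(iii) *If the increments $c_i-c_{i-1}$ are nonincreasing, then the cover* (11) *attains the minimum in* (10).

PROOF. (i) The constraints in (7) with $i>m(f)$ are redundant. The dual program minimizes $\sum_{i\le m(f)}y_ic_i$ over $y\ge0$, subject to $\sum_iy_iN_a(i)\ge1$ for $a\le f$. The substitution $w_j=\sum_{i=j}^{m(f)}y_i$ turns it into (10).

(ii) If $i\le m(a)$, then $\gamma i<k(a)$ and so $h_i\ge1/k(a)$. In particular, $h$ is a cover. The partial sums $W$ of $f$-covers are exactly the nondecreasing concave sequences with $W(0)=0$ and $W(m(a))\ge W(a)+1$ for $a\le f$. These properties are preserved by pointwise infima. Hence there is an $f$-cover $w$ with least partial sums.

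Fix $i$, and let $x$ be the right-hand side of (11) for this $w$. Monotonicity and (9) give $w_i\ge x$. The sequence $w_1,\ldots,w_{i-1},x,x,\ldots$ is again an $f$-cover. Indeed, blocks ending before $i$ are unaffected, and blocks containing $i$ satisfy (9) by the definition of $x$. If $i\le a\le f$, then $x\ge1/k(i-1)\ge1/k(a)$, so $B_a$ also satisfies (9). Minimality now gives $w_i=x$.

Suppose that $w_i>h_i$. Then $w_1,\ldots,w_{i-1},h_i,h_i,\ldots$ is an $f$-cover, because in any block with $m(a)\ge i$ all the weights are at least $h_i\ge1/k(a)$. This contradicts minimality and proves (12).

(iii) Summation by parts expresses the sum in (10) as a combination of $W(1),\ldots,W(m(f))$ with nonnegative coefficients. □

REMARK 2.1. The bound of Romano and Shaikh corresponds to the cover $h$. Take $w=h$ in (10) and group the terms by the value of $\lfloor\gamma i\rfloor+1$. After multiplication by $|I|=s-f$, this gives the first $k(f)$ terms of the sum (3.12) of [11], whose remaining terms, if any, are nonnegative. By (12), the weights (11) give a bound at least as good for every $s$, $\gamma$ and $c$.

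Since (8) is necessary as well as sufficient, it can be used to enlarge any valid constants until none can be enlarged further.

THEOREM 2.3. *Start from valid constants $c$, and put $c_{s+1}=1$. For $i=s,s-1,\ldots,1$ in turn, raise $c_i$ to the largest value not exceeding the current $c_{i+1}$ for which* (8) *holds. The resulting constants $c^*$ are valid, and there are no other valid constants $c'\ge c^*$.*

PROOF. The minimum in the dual program is attained at one of finitely many vertices, so $V_f$ is continuous and the largest values exist. Suppose $c'\ge c^*$ is valid, and let $i$ be the largest index with $c'_i>c^*_i$. In terms of the initial constants, the vector $(c_1,\ldots,c_{i-1},c'_i,c^*_{i+1},\ldots,c^*_s)$ is nondecreasing and at most $c'$. It therefore satisfies (8), contrary to the choice of $c_i^*$. □

**3. The best correction for dependence.** We now apply these results to (4), with $\delta_0=0$. In this section $w$ is the sequence (11) with $f=\infty$. It depends only on $\gamma$, and its terms are positive by (9). Put

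$$S(i)=\sum_{j=1}^iw_j(\delta_j-\delta_{j-1}),$$

and define

$$D^*=\max_{0\le f\le\bar f}(s-f)V_f(\delta),\qquad \bar D=\max_{0\le f\le\bar f}(s-f)S(m(f)). \tag{13}$$

No linear program is needed to compute $\bar D$. Taking $f=0$ shows that $D^*\ge1$. We write

$$L=\log\{1/(1-\gamma)\},\qquad\Lambda=\log s-\log\log s,$$

so that $\kappa=\gamma/L$. Implied constants depend only on $\gamma$ unless otherwise stated.

THEOREM 3.1. (i) *For $d\ge1$, the constants $\alpha_i/d$ are valid if and only if $d\ge D^*$. For $d=D^*$, equality is attained in* (2).

(ii) *For all $s$ and $\gamma$, we have $D^*\le\bar D\le D$, where $D$ is the divisor of Romano and Shaikh.*

(iii) *As $s\to\infty$, both $D^*$ and $\bar D$ equal $\kappa\Lambda+O(1)$, whereas $D\ge\Lambda-O(1)$. In particular, $D^*/D\to\kappa<1$.*

The proof rests on a lemma. Let $t_0=0$ and $t_{j+1}=m(t_j)$. The blocks $B_{t_j}$ partition the positive integers. We shall also use the inequalities

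$$\gamma i/s\le\delta_i\le i/(\gamma s), \tag{14}$$

which follow from $\gamma i<\lfloor\gamma i\rfloor+1\le i$.

LEMMA 3.1. (i) *For $x\ge1$, the number of $j$ with $t_j\le x$ is $(\log x)/L+O(1)$.*

(ii) *Uniformly in $1\le i\le s$, we have $sS(i)=\kappa\log i+O(1)$. If $w$ is replaced by $h$ in the definition of $S$, the same holds with $\kappa$ replaced by $1$.*

PROOF. Let $\lambda=1/(1-\gamma)$. From $t_1=1$ and $\lambda t_j<t_{j+1}\le\lambda t_j+1$, we get $\lambda^{j-1}\le t_j\le\lambda^j/(\lambda-1)$ for $j\ge1$. This proves (i).

Let $W$ denote the partial sums of $w$. By (9), $W(t_j)\ge j$, so (i) gives $W(i)\ge(\log i)/L-O(1)$. For the reverse inequality, consider the sequence equal to 0 at $i=0$ and to $1+(1+\log i)/L$ for $i\ge1$. It is nondecreasing and concave. It gains at least 1 between $a$ and $m(a)$, because $m(0)=1$ and $m(a)>\lambda a$. By Theorem 2.2(ii) it bounds $W$ from above. Thus

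$$\gamma W(i)=\kappa\log i+O(1).$$

For $h$, direct summation gives $\gamma\sum_{j\le i}h_j=\log i+O(1)$.

Now write $s\delta_j=\gamma j+e_j$, so that $e_0=0$. With $\ell=\lfloor\gamma j\rfloor+1$, we have for $j\ge1$

$$0\le e_j=(\ell-\gamma j)+\frac{\ell(j-\ell)}{s-j+\ell}\le1+\frac{j^2}{\gamma s}.$$

Since $w$ is nonincreasing, $\sum_{j\le i}w_j(e_j-e_{j-1})$ is a nonnegative combination of $e_1,\ldots,e_i$. Replace each $e_j$ by its upper bound and use $w_j\le1/(\gamma j)$. This gives

$$0\le sS(i)-\gamma W(i)\le1+\sum_{j\le i}\frac{2j-1}{\gamma^2js}\le1+\frac2{\gamma^2}.$$

The same argument applies to $h$. □

PROOF OF THEOREM 3.1. Part (i) follows from Theorem 2.1 and homogeneity. Part (ii) follows from Theorem 2.2 and Remark 2.1.

For (iii), note that $\log m(f)=\log(f+1)+O(1)$. Lemma 3.1 therefore gives

$$(s-f)S(m(f))=\kappa(1-f/s)\log(f+1)+O(1).$$

Apply $\log x\le x/2$ with $x=(f+1)(\log s)/s$. Since $\Lambda\ge(\log s)/2$, we obtain

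$$(1-f/s)\log(f+1)\le\Lambda-\frac{f\Lambda}s+\frac{(f+1)\log s}{2s}\le\Lambda+1.$$

Hence $\bar D\le\kappa\Lambda+O(1)$.

For the lower bound take $f=\lfloor s/\log s\rfloor$, which is at most $\bar f$ for large $s$. Put $\theta_{t_j}=\gamma/s$ whenever $t_j\le f$, and let all other $\theta_a$ vanish. The blocks used are disjoint, so $\sum_a\theta_aN_a(i)\le\gamma i/s\le\delta_i$. By Lemma 3.1(i),

$$(s-f)V_f(\delta)\ge(1-f/s)\{\kappa\log f-O(1)\}=\kappa\Lambda-O(1). \tag{15}$$

This proves the expansions of $D^*$ and $\bar D$. With the same $f$, Remark 2.1 and Lemma 3.1(ii) give $D\ge\Lambda-O(1)$. Finally, $D\le C=\log s+O(1)$. □

REMARK 3.1. The improvement can be strict for very small $s$. If $s=5$ and $\gamma=1/2$, then $\delta=(\frac15,\frac25,\frac12,\frac34,1)$ and $w$ begins $(1,\frac12,\frac12,\frac14,\frac14)$, which gives $\bar D=57/40$. The vector $\theta=(\frac15,\frac1{40},\frac14)$ is feasible for $V_2(\delta)$ and has $3\sum_a\theta_a=57/40$. Thus $D^*=1.425$, while $D=1.55$ and $C=11/6$. The limiting ratio $\kappa$ is about $0.72$ for $\gamma=0.5$ and $0.95$ for $\gamma=0.1$. For small $\gamma$, this supports the suggestion in Remark 3.1 of [11] that little can be gained by rescaling alone.

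By Theorem 2.1(iii), the divisor $D^*$ is exactly optimal among ordered procedures. A procedure that is not ordered might try to dilute its errors by also rejecting some hypotheses with large $p$-values. The next result shows that this cannot change (5).

THEOREM 3.2. *Suppose that some valid procedure, possibly randomized and not necessarily ordered, always rejects every hypothesis rejected by the stepdown procedure with constants $\alpha_i/d$, where $d\ge1$. Then $d\ge\kappa\Lambda-O(1)$, with an implied constant depending only on $\gamma$ and $\alpha$.*

PROOF. We may assume that $s$ is large. Let $f=\lfloor s/\log s\rfloor$ and $n=s-f$, and choose $I$ uniformly among the sets of size $n$. Given $I$, use as $p$-values the variables $Z_j$ from the proof of Theorem 2.1(ii), with $c_i=\alpha_i/d\in(0,1)$. They satisfy (1), so (2) holds after averaging over $I$.

Suppose that $a$ is selected. Exactly $m(a)$ of the $p$-values are below 1, and all of these are rejected. Condition on the $p$-values, which determine $a$, and on the randomization of the procedure. By symmetry, the other $f-a$ false hypotheses form a uniformly distributed subset of those with $p$-value 1. Each such hypothesis is therefore false with conditional probability at most

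$$\pi=\frac{f}{s-m(f)}=O(1/\log s).$$

Suppose that the procedure rejects $r$ hypotheses with $p$-value 1, of which $X$ are false. Since $a<(1-\gamma)m(a)$, the event $FDP\le\gamma$ requires $X>(1-\gamma)r$. This is impossible if $r=0$. Otherwise, by Markov's inequality, it has conditional probability at most $\pi/(1-\gamma)$. Hence

$$\alpha\ge\Big(1-\frac\pi{1-\gamma}\Big)\min\Big\{1,\frac{\alpha\,nV_f(\delta)}d\Big\}.$$

For large $s$ the first factor exceeds $\alpha$, so the minimum is less than 1. Thus $d\ge\{1-O(1/\log s)\}nV_f(\delta)$, and (15) completes the proof. □

The lower bound (15) involves only about $s/\log s$ false hypotheses. When there are many more, (8) holds with room to spare, and the later constants can be enlarged. Döhler [1] exploited room of this kind numerically, for the cover $h$. We shall do so by an explicit formula. Put $u_{-1}=0$ and

$$\sigma_f=\frac1{s-f}-\frac{S(m(f))}{\bar D},\qquad u_a=\min_{a\le f\le\bar f}\sigma_f.$$

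By (13), $0\le u_0\le\cdots\le u_{\bar f}$. Define

$$c_i=\min\Big\{1,\ \frac{\alpha_i}{\bar D}+\alpha\sum_{a:\,m(a)\le i}\frac{u_a-u_{a-1}}{w_{m(a)}}\Big\}. \tag{16}$$

THEOREM 3.3. *There is a constant $K=K(\gamma,\alpha)$ such that the following hold for all $s\ge2$ and $1\le i\le s$.*

(i) *The constants* (16) *are valid, and $c_i\ge\alpha_i/\bar D\ge\alpha_i/D$.*

(ii) *They satisfy*
$$c_i\ge\frac{\alpha_i}K\Big(\frac1{\log s}+\frac is\Big).$$

(iii) *Any valid constants $c'$ with $c'_j\ge\alpha_j/\bar D$ for all $j$ satisfy*
$$c'_i\le K\alpha_i\Big(\frac1{\log s}+\frac is\Big).$$

PROOF. (i) Truncation at 1 can only decrease the increments of $c$. Thus, for $f\le\bar f$,

$$\sum_{i\le m(f)}w_i(c_i-c_{i-1})\le\alpha\Big\{\frac{S(m(f))}{\bar D}+u_f\Big\}\le\frac\alpha{s-f}. \tag{17}$$

Validity follows from (10) and (8). The inequalities in (i) follow from (16) and Theorem 3.1(ii).

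In the rest of the proof we may assume that $s$ is large, since finitely many $s$ can be accommodated by increasing $K$.

(ii) Let $s/\log s\le f\le\bar f$ and $x=f(\log s)/s$. Lemma 3.1 and Theorem 3.1 give $sS(m(f))=\bar D+O(1+\log x)$. Consequently,

$$s\sigma_f=\frac f{s-f}+O\Big(\frac{1+\log x}{\log s}\Big).$$

The first term lies between $f/s$ and $f/(\gamma s)$. There is an $M=M(\gamma)\ge1$ such that, for $x\ge M$, the error is at most $x/(2\log s)=f/(2s)$ in absolute value. By the definition of $u_f$,

$$\frac f{2s^2}\le u_f\le\frac{2f}{\gamma s^2}\qquad\text{for } \frac{Ms}{\log s}\le f\le\bar f. \tag{18}$$

Given $i$, let $f=\lceil(1-\gamma)i\rceil-1$ and $f'=\lfloor\gamma f/8\rfloor$. Note that $m(f)\le i$. If $f'<Ms/\log s$, then $i=O(s/\log s)$, and (ii) follows from (i) and $\bar D=O(\log s)$.

Otherwise, (18) gives $u_f-u_{f'}\ge f/(4s^2)$. For $a>f'$, (12) gives $1/w_{m(a)}\ge\gamma a\ge\gamma^2f/8$. The sum in (16) is therefore at least $\gamma^2f^2/(32s^2)$. By (14), this is at least a positive constant times $\delta_i\,i/s$. Together with (i), this proves (ii).

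(iii) If $i>\bar f$, then $i/s\ge1-\gamma$, and the assertion follows from $c_i'\le1$ and (14). So let $i\le\bar f$, and put

$$f=\max(i,\lfloor s/\log s\rfloor),\qquad\eta=\frac{\gamma\alpha}{s\bar D}.$$

By (14), $c'_l\ge\eta l$ for all $l$. Write $c'_i=\rho\eta i$, where $\rho\ge1$.

We construct a feasible vector for $V_f(c')$. Put $\theta_{t_j}=\eta$ for each $t_j\le f$ whose block does not meet the interval $[i,\rho i]$. Put $\theta_{i-1}=(\rho-1)\eta i/k(i-1)$, and let all other coordinates vanish. For $l<i$, we have $\sum_a\theta_aN_a(l)\le\eta l\le c'_l$. For $l\ge i$,

$$\sum_a\theta_aN_a(l)\le\eta\big\{(i-1)+(\rho-1)i+(l-\lfloor\rho i\rfloor)^+\big\}\le\eta\max(\rho i,l)\le c'_l.$$

So $\theta$ is feasible. By Lemma 3.1(i), at most $(\log\rho)/L+O(1)$ of the blocks $B_{t_j}$ meet $[i,\rho i]$. Also, $k(i-1)\le i/(1-\gamma)$. Hence (8) and Theorem 3.1 give

$$\frac{\log f-\log\rho}L+(1-\gamma)(\rho-1)-O(1)\le\frac{V_f(c')}\eta\le\frac{s\bar D}{\gamma(s-f)}\le\frac\Lambda L+O\Big(1+\frac{f\log s}s\Big).$$

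Since $\log f\ge\Lambda-O(1)$, it follows that $\rho=O(1+i(\log s)/s)$. Finally, $c'_i=\rho\eta i\le\rho\alpha_i/\bar D$, and $\bar D$ has order $\log s$. □

Thus the constants (16) pay no logarithmic price at steps of order $s$, where they exceed $\alpha_i/D$ by a factor of order $\log s$. Applying Theorem 2.3 to them gives a stepdown procedure none of whose constants can be increased. By parts (ii) and (iii), that last operation changes each constant by at most a bounded factor.

**4. Control of the FDP by block procedures.** A stepdown procedure requires every $p$-value in a block to be small, whereas (9) involves only a sum over the block. This suggests testing the sum directly. Let $\varphi_0\le\varphi_1\le\cdots\le\varphi_{\bar f}$ be nonnegative, nonincreasing functions on $[0,1]$ with

$$\int_0^1\varphi_a(u)\,du\le\frac\alpha{s-a}, \tag{19}$$

and put $T_a=\sum_{i\in B_a}\varphi_a(\hat p_{(i)})$. The *block procedure* examines $T_0,T_1,\ldots,T_{\bar f}$ in turn. At the first $a$ with $T_a<1$, it stops and rejects the hypotheses with the $m(a)-1$ smallest $p$-values, breaking ties arbitrarily. If there is no such $a$, it rejects all the hypotheses.

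The ingredients of this construction are known. Up to scale, the $\varphi_a$ are calibrators, as used by Vovk, Wang and Wang [14] to merge $p$-values, and (10) is a finite instance of the duality they employ. The passage from tests of intersections to control of the FDP is in the spirit of closed testing [2, 3, 15].

THEOREM 4.1. (i) *Every block procedure is valid.*

(ii) *Let $c$ be given by* (16) *and $w$ be as in Section* 3. *Take*
$$\varphi_a(u)=\max\{w_i:\ 1\le i\le m(a),\ u\le c_i\},\qquad\max\emptyset=0.$$
*Then* (19) *holds, and the block procedure always makes at least as many rejections as the stepdown procedure with constants $c$.*

PROOF. Let $n=|I|$ and $f=\min(s-n,\bar f)$. If $FDP>\gamma$, then $A\le f$ and $R\ge m(A)$, so $T_A\ge1$. By Lemma 1.1(i), $\sum_{j\in I}\varphi_f(\hat p_j)\ge T_A\ge1$. By (1) and (19), this sum has expectation at most $n\alpha/(s-f)\le\alpha$. Markov's inequality proves (i).

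In (ii), the integral of $\varphi_f$ is the left-hand side of (17), which gives (19). Suppose the stepdown procedure makes $r$ rejections. If $m(a)\le r$, then $T_a\ge\sum_{i\in B_a}w_i\ge1$. So the block procedure can stop only at an $a$ with $m(a)-1\ge r$. □

Some block procedures are optimal in a much larger class than the one in Theorem 2.3. Call an ordered procedure *symmetric* if its number of rejections is a function of the ordered $p$-values. Choose integers $1=\nu_0\le\nu_1\le\cdots\le\nu_{\bar f}$ with $\nu_b\le k(b)$. Put $g_{-1}=0$ and $g_b=\alpha/(s-b)$, and define

$$\beta_a=\sum_{b=0}^a\nu_b(g_b-g_{b-1}),\qquad\varphi_a(u)=\max\{1/\nu_b:\ b\le a,\ u\le\beta_b\}, \tag{20}$$

again with $\max\emptyset=0$. Then (19) holds with equality.

THEOREM 4.2. *Consider the block procedure defined by* (20).

(i) *For every integer $n$ with $\gamma s<n\le s$, equality is attained in* (2) *by a distribution with $n$ true hypotheses.*

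(ii) *If a valid symmetric procedure always makes at least as many rejections, then it always makes exactly as many.*

PROOF. (i) Let $f=s-n$, and fix $t\in(\alpha,1)$. Note that $\beta_f\le k(f)g_f\le\alpha$. For $b\le f$, define *configuration $b$* as follows. Of the false $p$-values, $b$ equal 0 and the rest equal 1. Of the true ones, $\nu_b$ chosen at random equal $\beta_b$ and the rest equal $t$.

In this configuration $T_a\ge\varphi_a(0)=1$ for $a<b$, and $T_b\ge1$ because $\nu_b\le k(b)$. So $R\ge m(b)$. By Lemma 1.1(ii), $FDP>\gamma$ for the block procedure and for every ordered procedure that makes at least as many rejections.

Use configuration $b$ with probability $n(g_b-g_{b-1})$. These probabilities sum to $\alpha$. With the remaining probability, set all the $p$-values to 1. The distribution function $G$ of a true $p$-value satisfies $G(\beta_b)=\beta_b$ for $b\le f$, and $G(u)<u$ at every other $u\in(0,1)$. So (1) holds, and (i) follows.

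(ii) Suppose that a symmetric procedure never makes fewer rejections, and makes more at the ordered vector $x$. At $x$ the block procedure stops at some $f$, so $T_f(x)<1$, while the other procedure makes at least $m(f)$ rejections. We have $x_{f+1}>0$ and $x_{m(f)}>\beta_f$, since otherwise $T_f(x)\ge1$.

Put $\beta_{-1}=0$. For $b\le f$, let $n_b$ be the number of $i>f$ with $x_i\in(\beta_{b-1},\beta_b]$. All these indices lie in $B_f$, so

$$\sum_{b\le f}n_b/\nu_b=T_f(x)<1.$$

Modify the distribution in (i), with this $f$, as follows. With probability $\varepsilon$, let the false $p$-values be $x_1,\ldots,x_f$ and the true ones a random permutation of $x_{f+1},\ldots,x_s$. Reduce the probability of configuration $b$ by $\varepsilon n_b/\nu_b$, and assign what remains to the vector of ones. For small $\varepsilon>0$, all these probabilities are nonnegative.

The values $G(\beta_b)$ are unchanged. The new distribution function has finitely many other possible jump points below 1. They are positive, and at each of them the inequality $G(u)\le u$ was strict. Thus (1) still holds for small $\varepsilon$.

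In the new configuration only $f$ hypotheses are false, and the other procedure makes at least $m(f)$ rejections, so its FDP exceeds $\gamma$. For that procedure, therefore,

$$P\{FDP>\gamma\}\ge\alpha+\varepsilon\{1-T_f(x)\}>\alpha,$$

and it is not valid. □

REMARK 4.1. If every $\nu_b$ equals 1, the procedure makes $\min\{s,\lfloor r/(1-\gamma)\rfloor\}$ rejections when Holm's procedure [8] makes $r$. This is the augmentation method of van der Laan, Dudoit and Pollard [13] applied to Holm's procedure, which Theorem 4.2 thus shows to be unimprovable. The choice $\nu_b=k(b)$ gives the largest thresholds $\beta_a$, and is related to the grid harmonic method of [14]. The admissibility results of [3] concern simultaneous confidence bounds over all subsets of hypotheses, whereas Theorem 4.2 concerns the size of a single rejected set.

**5. Conclusions.** Condition (8) describes all the stepdown procedures that control the FDP without dependence assumptions. It gives the smallest valid divisor for the constants (4), for every $s$ and $\gamma$. That divisor has the expansion (5), which no other kind of procedure can improve. Its logarithmic growth is unavoidable, but the explicit constants (16) escape this loss at steps of order $s$.

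Two matters remain open. The exact value of $D^*$ is given by linear programs, and we have shown only that the explicit divisor $\bar D$ is within $O(1)$ of it. Also, the procedures of Theorem 4.2 need not dominate the stepdown procedure (16). We have not found an explicit procedure that both dominates (16) and is unimprovable among all symmetric procedures.
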